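\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Sets without tangents in characteristic three and the plane of order 27}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point set in $PG(2,q)$ is without tangents if no line meets it in exactly one point. For odd $q$, the smallest size $u_q$ of such a nonempty set is known only for a few small orders, and the known general lower bound is $q+\frac14\sqrt{2q}+2$. In this paper, we prove that $u_q\ge \frac{4q}{3}+6$ whenever $q\ge27$ is a power of $3$. This settles the problem for the plane of order $27$, where $u_{27}=42$. For larger powers of $3$, a gap remains between our bound and the best construction, which has $\frac{3(q+1)}2$ points. The proof attaches a plane curve to the set and uses a Hessian identity in characteristic three to define a matrix of small degree, called the defect. When the defect vanishes, a count of external lines gives the sharp bound $\frac{3(q+1)}2$. Otherwise, the defect of a smaller set has rank one, and we show that it cannot be constant or linear.
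\end{abstract}

\section{Sets without tangents: points and lines}\label{sec-1}

This paper studies how small a point set of $PG(2,q)$ can be if it has no tangent. We begin with the definitions and some remarks on what is known.

\begin{definition}
Let $S$ be a nonempty point set in $PG(2,q)$.
\begin{itemize}
\item[(1)] A line is external to $S$ if it contains no point of $S$, and tangent to $S$ if it contains exactly one. We write $e(S)$ for the number of external lines.
\item[(2)] The set $S$ is a set without tangents if no line is tangent to $S$. The smallest size of such a set is denoted by $u_q$.
\end{itemize}
\end{definition}

\begin{remark}\quad
\begin{itemize}
\item[(1)] The lines through a point of $S$ show that $u_q\ge q+2$, and hyperovals attain this bound when $q$ is even. For odd $q$, Blokhuis, Seress and Wilbrink {\rm\cite{BSW}} proved that $u_q\ge q+\frac14\sqrt{2q}+2$. To our knowledge, no better bound has been published; see {\rm\cite{NW}} for a recent account.
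\item[(2)] The values $u_3=6$, $u_5=10$ and $u_7=12$ were found in {\rm\cite{BSW}}, while $u_9=15$ and $u_{11}=18$ were obtained by computer {\rm\cite{VdV}}.
\item[(3)] Sets without tangents are also called untouchable sets. They are the stopping sets of the LDPC code defined by the incidence matrix of $PG(2,q)$, so $u_q$ is its stopping distance {\rm\cite{VdV}}.
\end{itemize}
\end{remark}

In characteristic three, the smallest known example is the following one \cite{KMM,LSV}.

\begin{example}\label{exam}
Let $q=3^h$. Take the $q$ affine points $(t,t^3)$, $t\in\Fq$, together with the $\frac{q+3}2$ points at infinity whose slope is $0$, $\infty$ or a nonsquare. The map $t\mapsto t^3-ct$ is $3$-to-$1$ if $c$ is a nonzero square, and bijective otherwise. Hence this is a set without tangents of size $\frac{3(q+1)}2$.
\end{example}

For instance, these results give $31\le u_{27}\le42$. Our main result, which combines Example~\ref{exam} with Theorem~\ref{thm-main}, is as follows.

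\begin{result}\label{res-main}
Let $q=3^h$ with $h\ge3$. Then
$$
\frac{4q}{3}+6\le u_q\le\frac{3(q+1)}{2}.
$$
In particular, $u_{27}=42$.
\end{result}

We stress that Result~\ref{res-main} does not determine $u_q$ for $h\ge4$, and that it says nothing about other characteristics.

The proof takes place in the dual plane. From now on, $q$ is a power of $3$. Curves are considered over the algebraic closure of $\Fq$, and a point or a line is called rational if it is defined over $\Fq$. A form is a homogeneous polynomial in $X=(x,y,z)^T$. For a vector or matrix $A$, we write $A^{[r]}$ for its entrywise $r$-th power.

\begin{definition}\label{def-dual}
Let $S$ be a set without tangents of size $n=q+2+k$.
\begin{itemize}
\item[(1)] Let $\cL$ be the set of $n$ rational lines dual to the points of $S$. For each $L\in\cL$, fix a linear form $\ell$ over $\Fq$ defining $L$, and put
$$
Q=\prod_{L\in\cL}\ell,\qquad \eta=\sum_{L\in\cL}\ell^{q-1}.
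$$
\item[(2)] For a rational point $P$, let $m(P)$ be the number of lines of $\cL$ through $P$. We call $P$ covered if $m(P)>0$.
\item[(3)] Put $\Omega=X\times X^{[q]}$ and $\theta=x^q\partial_x+y^q\partial_y+z^q\partial_z$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem-dual}\quad
\begin{itemize}
\item[(1)] Every covered point has $m(P)\ge2$, and exactly $e(S)$ rational points are not covered. On each $L\in\cL$, the integers $m(P)-2$ at the $q+1$ rational points sum to $k$.
\item[(2)] We have $\theta Q=\eta Q$, and $\theta$ commutes with the partial derivatives.
\item[(3)] All coordinate changes below belong to $SL_3(\Fq)$. They preserve $\theta$, and they transform $\Omega$ in the same way as a gradient.
\end{itemize}
\end{remark}

The remaining sections are organized as follows. In Section~\ref{sec-2}, we construct a curve of degree $2k$ and define the defect of $S$. In Section~\ref{sec-3}, we treat sets whose defect vanishes. In Section~\ref{sec-4}, we exclude nonzero defects of degree at most one and derive the main theorem. Section~\ref{sec-5} discusses related work and open problems. The technical proofs are collected in Appendices~\ref{app-A} and~\ref{app-B}.

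\section{The envelope and the defect}\label{sec-2}

Let $L\in\cL$. Along $L$, both $X$ and $X^{[q]}$ are orthogonal to the constant vector $\nabla\ell$. Thus $\Omega=s_L\nabla\ell$ on $L$, where $s_L$ is a binary form of degree $q+1$ with a simple zero at each rational point. Also $\nabla Q=(Q/\ell)\nabla\ell$ on $L$, and $Q/\ell$ has a zero of order $m(P)-1\ge1$ at each rational point $P\in L$. Consequently,
\begin{equation}\label{eqn-g}
\nabla Q=g_L\,\Omega\quad\mbox{on $L$},
\end{equation}
where $g_L$ is a nonzero binary form of degree $k$ which vanishes to order exactly $m(P)-2$ at each rational point $P\in L$.

The first lemma is an analogue of Segre's envelope of an arc \cite{Seg,BL}. It and the next lemma are proved in Appendix~\ref{app-A}.

\begin{lemma}\label{lem-G}
There is a form $G$ over $\Fq$ of degree $2k$ such that $G=g_L^2$ on every $L\in\cL$. In particular, $G$ is coprime to $Q$.
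\end{lemma}

We fix such a form $G$ and put $U=GQ$. For a symmetric $3\times3$ matrix $A$ of forms, define the symmetric matrix $\cH(A)$ by
$$
v^T\cH(A)\,v=(X\times v)^TA^{[3]}(X\times v).
$$
We write $\Hess$ for the matrix of second partial derivatives, so that
\begin{equation}\label{eqn-leibniz}
\Hess(U^2)=2\,\nabla U\,\nabla U^T+2U\Hess(U).
\end{equation}

\begin{lemma}\label{lem-D}
There is a symmetric matrix $D$, whose entries are forms over $\Fq$ of degree $k-\frac q3-2$, such that
\begin{equation}\label{eqn-hess}
\Hess(U^2)=2G^3\,\Omega\Omega^T+2Q^3\,\cH(D).
\end{equation}
In particular, $D=0$ if $k<\frac q3+2$.
\end{lemma}

We call $D$ the \emph{defect} of $S$. The following standard facts will be used repeatedly.

\begin{remark}\label{rem-cubes}\quad
\begin{itemize}
\item[(1)] The monomials with all exponents at most $2$ form a basis of the polynomial ring over the subring of cubes. A polynomial has zero gradient if and only if it is a cube.
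\item[(2)] An irreducible form $K$ does not divide $\nabla K$. Hence, if a rational function has polynomial gradient, then the order of its pole along any irreducible curve is divisible by $3$.
\end{itemize}
\end{remark}

Now we record two consequences of \eqref{eqn-hess}.

\begin{lemma}\label{lem-R}
There is a form $R$, which is zero or has degree $k-3$, such that
\begin{equation}\label{eqn-R}
\theta G+\eta G=QR,\qquad \theta U=Q^2R,\qquad \nabla(RG)=\cH(D)X^{[q]}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\theta U=Q(\theta G+\eta G)$, so $\theta(U^2)=2Q^3f$ with $f=G(\theta G+\eta G)/Q$. Multiply \eqref{eqn-hess} by $X^{[q]}$. Since $\Hess(U^2)X^{[q]}=\nabla\theta(U^2)$ and $\Omega^TX^{[q]}=0$, we obtain $\nabla f=\cH(D)X^{[q]}$. The poles of $f$ are at most simple, so $f$ is a polynomial by Remark~\ref{rem-cubes}(2). As $G$ is coprime to $Q$, the form $Q$ divides $\theta G+\eta G$, and the quotient $R$ has the required properties.
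\end{proof}

\begin{proposition}\label{prop-rank}
If $k\le\frac{q+3}2$, then $D$ has rank at most one.
\end{proposition}
\begin{proof}
By \eqref{eqn-leibniz} and \eqref{eqn-hess}, we have $Q^3\cH(D)\equiv\nabla U\,\nabla U^T \pmod G$. Hence $G$ divides all $2\times2$ minors of $\cH(D)$. Write $\cH(D)=C^TD^{[3]}C$, where $Cv=X\times v$. Since $\adj C=XX^T$, we have
$$
\adj\cH(D)=\delta\,XX^T,\qquad\mbox{where }\ \delta=X^T(\adj D)^{[3]}X.
$$
Thus $G$ divides $\delta$. The degree of $\delta$ is $6k-2q-10<2k$, so $\delta=0$. By Remark~\ref{rem-cubes}(1), this forces $\adj D=0$.
\end{proof}

\section{Counting external lines when the defect vanishes}\label{sec-3}

In this section, we show that a set with $D=0$ is at least as large as the set in Example~\ref{exam}. The reason is that the curve $G=0$ then contains every uncovered point, which bounds $e(S)$ from above.

\begin{lemma}\label{lem-zero}
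Suppose that $D=0$. Then we have the following.
\begin{itemize}
\item[(1)] Every irreducible factor of $G$ has multiplicity at least $2$.
\item[(2)] The form $G$ vanishes at every rational point which is not covered.
\item[(3)] At a covered point $P$, the curve $G=0$ has multiplicity exactly $2(m(P)-2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By \eqref{eqn-leibniz} and \eqref{eqn-hess}, each irreducible factor of $G$ divides $\nabla U$. It is therefore a repeated factor of $U$, and hence of $G$.

(2) We first show that $R=0$. Suppose otherwise. By \eqref{eqn-R}, the form $RG$ is a nonzero cube. Let $K$ be an irreducible factor of $G$ of multiplicity $j\ge2$. Since $QR=\theta G+\eta G$, the multiplicity of $K$ in $R$ is at least $j-1\ge j/2$. This gives $\deg R\ge k$, a contradiction. Hence $\theta U=0$. At a vector with coordinates in $\Fq$, Euler's identity shows that $\theta U$ takes the same value as $(\deg U)U$. As $\deg U=q+2+3k$ is not divisible by $3$, the form $U=GQ$ vanishes at all rational points.

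(3) Let $\mu$ be the multiplicity and $m=m(P)$. Restricting $G$ to a line of $\cL$ through $P$ gives $\mu\le2(m-2)$. Take $P=(0,0,1)$. All entries of $\Hess(U^2)$ vanish at $P$ to order at least $2(\mu+m)-2$. By \eqref{eqn-hess}, one of them is $2G^3(yz^q-y^qz)^2$, which vanishes to order exactly $3\mu+2$. Thus $\mu\ge2(m-2)$.
\end{proof}

\begin{proposition}\label{prop-zero}
If $D=0$, then $n\ge\frac{3(q+1)}2$.
\end{proposition}
\begin{proof}
We may assume that $n\le2(q+1)$. Put $\nu(P)=m(P)-2$. Below, sums over $P$ run over the covered points. Counting incidences and using Remark~\ref{rem-dual}(1), we have $\sum_P m(P)=n(q+1)$ and $\sum_P m(P)\nu(P)=nk$. Since there are $q^2+q+1-e(S)$ covered points, these equations become
\begin{equation}\label{eqn-standard}
2e(S)=q(q-1)-k(q+1)+\sum_P\nu(P),\qquad \sum_P\nu(P)(\nu(P)+2)=nk.
\end{equation}

Up to a scalar, write $G=\prod_iK_i^{2c_i}$, where the $K_i$ define distinct irreducible curves of degree $d_i$ and $2c_i\in\mathbb Z$. By Lemma~\ref{lem-zero}(1), we have $c_i\ge1$. Also $\sum_ic_id_i=k$, so $d:=\sum_id_i\le k$. Let $\mu_i(P)$ be the multiplicity of $K_i$ at $P$, and put
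$$
t_i=\sum_P\mu_i(P),\qquad w_i=(c_i+2)t_i.
$$
By Lemma~\ref{lem-zero}(3), we have $\nu(P)=\sum_ic_i\mu_i(P)$. We now derive three inequalities.

First, the multiplicities of $K_i$ at all rational points sum to at most $d_i(q+1)$. This is clear if $K_i$ is a rational line. Otherwise, they sum to at most $d_i$ on each rational line, and the claim follows by double counting. Lemma~\ref{lem-zero}(2) therefore gives $e(S)\le d(q+1)-\sum_it_i$. By the first equation in \eqref{eqn-standard},
\begin{equation}\label{eqn-first}
q(q-1)\le(k+2d)(q+1)-\sum_iw_i.
\end{equation}

Second, each covered point on $K_i$ has $m(P)\ge c_i+2$. Applying B\'ezout's theorem to $K_i$ and $Q$, we obtain
\begin{equation}\label{eqn-second}
w_i\le nd_i.
\end{equation}

Third, we have $\sum_P\mu_i(P)\mu_j(P)\le d_id_j$ for $i\ne j$, and $\sum_P\mu_i(P)(\mu_i(P)-1)\le d_i(d_i-1)$ \cite[Chapter 5]{Ful}. Hence $\sum_P\nu(P)^2\le k^2+\sum_ic_i^2(t_i-d_i)$. By the second equation in \eqref{eqn-standard},
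\begin{equation}\label{eqn-third}
\sum_ic_iw_i\ge(n-k)k+\sum_ic_i^2d_i\ge(q+3)k.
\end{equation}

Combining \eqref{eqn-second} and \eqref{eqn-third}, we get
$$
\sum_iw_i=\sum_ic_iw_i-\sum_i(c_i-1)w_i\ge(q+3)k-n(k-d).
$$
Substituting this into \eqref{eqn-first} yields
$$
q(q-1)\le-2k+2d(q+1)+n(k-d)\le-2k+2k(q+1)=2kq.
$$
Thus $k\ge\frac{q-1}2$, as required.
\end{proof}

\section{Defects of small degree and the main theorem}\label{sec-4}

Lemma~\ref{lem-D} and Proposition~\ref{prop-zero} already give $u_q\ge\min\{\frac{3(q+1)}2,\frac{4q}3+4\}$. For $q=27$, this leaves the sizes $40$ and $41$, for which the defect is constant or linear. We now exclude these two degrees for every $q\ge27$.

Suppose that $q\ge27$ and that $D$ is nonzero of degree at most one. Then $k\le\frac q3+3$, so $D$ has rank one by Proposition~\ref{prop-rank}. By unique factorization, $D=b\,aa^T$ for a form $b$ and a vector $a$ of forms over $\Fq$ without common factor. Since $\deg b+2\deg a\le1$, the vector $a$ is constant. Choose coordinates in which $a^{[3]}$ becomes $O=(0,0,1)$, and put
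$$
N=(y,-x,0)^T,\qquad B=xy^q-x^qy.
$$
The form $B$ is the third coordinate of $\Omega$, and its factors are the rational lines through $O$. Equations \eqref{eqn-hess} and \eqref{eqn-R} now read
\begin{equation}\label{eqn-const}
\Hess(U^2)=2G^3\,\Omega\Omega^T+2Q^3b^3NN^T,\qquad \nabla(RG)=-b^3BN.
\end{equation}
In particular, $R\ne0$. Write the lines of $\cL$ not through $O$ as $z+\lambda_L(x,y)=0$, and let $p_i=\sum_L\lambda_L^i$, where the sum runs over these lines. Thus $p_0$ is the residue of $n-m(O)$ modulo $3$. The next lemma, proved in Appendix~\ref{app-B}, expresses $R$ through these power sums. Subscripts $x,y,z$ denote partial derivatives.

\begin{lemma}\label{lem-const}
In the above setting, we have the following.
\begin{itemize}
\item[(1)] $R_z=0$.
\item[(2)] $R=-b\sum_{i=0}^{q/3-1}(-1)^ip_i\,z^{q/3-1-i}$.
\item[(3)] Every line of $\cL$ through $O$ is a component of $R=0$.
\end{itemize}
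\end{lemma}

\begin{proposition}\label{prop-small}
If $q\ge27$ and $D\ne0$, then $k\ge\frac q3+4$.
\end{proposition}
\begin{proof}
Otherwise, we are in the above setting, with $n=\frac{4q}3+4+\deg b$ and $\deg b\le1$. There are two cases.

{\bf Case 1: $b_z\ne0$.} After adding a linear form in $x,y$ to $z$, we may assume that $b=cz$ with $c\in\Fq^*$. Lemma~\ref{lem-const}(1)(2) shows that $p_i=0$ whenever $i<\frac q3$ and $3\nmid i$. Since $p_{3i}=p_i^3$, it follows that $p_i=0$ for all $0<i<\frac q3$. Hence $R$ is a scalar multiple of the cube $z^{q/3}$, and $z^{q/3}$ divides $\nabla(RG)$. As $\frac q3\ge9$ and $z^4$ does not divide $b^3BN$, this contradicts \eqref{eqn-const}.

{\bf Case 2: $b_z=0$.} Since $3\nmid\frac q3-1$, Lemma~\ref{lem-const}(1)(2) gives $p_0=0$. Thus $m(O)\equiv n\not\equiv0\pmod 3$, so $O$ is covered and $m(O)\ge2$. We can therefore choose $L\in\cL$ through $O$ on which $b$ does not vanish identically. After a change of $x$ and $y$, the line $L$ is $y=0$. By \eqref{eqn-const},
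$$
(RG)_y=b^3xB\equiv-b^3x^{q+1}y\pmod{y^2}.
$$
By Lemma~\ref{lem-const}(3), $y$ divides $R$. Since $y\nmid G$, the displayed congruence forces $R=y^2R_1$ for a form $R_1$, and
$$
2R_1g_L^2=-b^3x^{q+1}\quad\mbox{on $L$}.
$$
As $b$ does not involve $z$, the right-hand side is a nonzero scalar multiple of a power of $x$. Hence $g_L$ vanishes only at $O$, which means that $m(O)=k+2$. By Lemma~\ref{lem-const}(3), the nonzero form $R$ of degree $k-3$ has $k+2$ distinct linear factors, a contradiction.
\end{proof}

Now we are ready to prove the main theorem.

\begin{theorem}\label{thm-main}
Let $q=3^h$ with $h\ge3$. Every nonempty set without tangents in $PG(2,q)$ has at least $\frac{4q}3+6$ points.
\end{theorem}
\begin{proof}
If $D=0$, then Proposition~\ref{prop-zero} gives $n\ge\frac{3(q+1)}2\ge\frac{4q}3+6$. If $D\ne0$, then Proposition~\ref{prop-small} gives $n=q+2+k\ge\frac{4q}3+6$.
\end{proof}

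\begin{remark}
For $q=9$, the bound at the beginning of this section and Example~\ref{exam} give a proof of $u_9=15$ which needs no computer.
\end{remark}

\section{Related work and open problems}\label{sec-5}

In this section, we describe the earlier work closest to the results and methods above.
\begin{itemize}
\item[(1)] The support of a nonzero word in the dual code of $PG(2,q)$ is a set without tangents, but the converse fails \cite{VdV}. For these special sets, the lower bound $\frac{4q}3+2$ in characteristic three is due to Bagchi and Inamdar \cite{BI}; see also \cite{CLMT}. Theorem~\ref{thm-main} needs no congruence condition on the line intersections.
\item[(2)] Squaring tangent functions so that they fit together on one curve is Segre's idea \cite{Seg}. Ball and Lavrauw \cite{BL} give a coordinate-free treatment for arcs, and Ball and Csajb\'ok \cite{BC} apply the lemma of tangents to sets which also have longer secants.
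\item[(3)] The operator $\theta$ is familiar from the work of St\"ohr and Voloch \cite{SV}, and the expansion of a form over the subring of cubes is the computation behind the Cartier operator. Sziklai \cite{Szi} uses the dual line arrangement and expansions over $p$-th powers to study small blocking sets.
\item[(4)] Li and Pott \cite{LP} call $e(S)$ the non-hitting index and express it through the standard equations for sets of size $q+1$. The first equation in \eqref{eqn-standard} is an identity of the same kind.
\end{itemize}

By Propositions~\ref{prop-rank} and~\ref{prop-zero}, a set without tangents which is smaller than Example~\ref{exam} has a defect of rank exactly one. We have not been able to exclude such defects in degree two or more.

\medskip
\noindent{\bf Open Problem 1:} Is $u_q=\frac{3(q+1)}2$ for every $q=3^h$? The first undecided case is $114\le u_{81}\le123$.

\medskip
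\noindent{\bf Open Problem 2:} Classify the sets without tangents of size $42$ in $PG(2,27)$.

\section*{Appendix}
\appendix

\section{Proofs of results in Section~\ref{sec-2}}\label{app-A}

\begin{proof}[Proof of Lemma~\ref{lem-G}]
Let $\Gamma$ be the reduced curve $Q=0$. Since $H^1(\mathbb P^2,\cO(j))=0$ for every $j$ \cite[Theorem III.5.1]{Har}, every global section of $\cO_\Gamma(2k)$ is the restriction of a form of degree $2k$. Moreover, the conditions $G|_L=g_L^2$ are linear equations over $\Fq$, so they have a solution over $\Fq$ if they have one at all. It therefore suffices to show that, near each point $P\in\Gamma$, the functions $g_L^2$ are restrictions of a single regular function on the plane. This is clear if $P$ lies on only one line of $\cL$.

Otherwise, $P$ is rational and $m=m(P)\ge2$. Take $P=(0,0,1)$, work in the chart $z=1$, and put $s=x-x^q$ and $t=y-y^q$. The first two coordinates of $\Omega$ are $t$ and $-s$. For a line $\ell=\alpha x+\beta y$ of $\cL$ through $P$, we have $\alpha s+\beta t=\ell(1-\ell^{q-1})$. Hence
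$$
Q=u\,\Pi(s,t),
$$
where $u$ is a unit in the local ring of $P$ and $\Pi$ is a product of $m$ pairwise nonproportional linear forms.

Let $\Lambda$ be one of the $m$ lines of $\Pi=0$ in the $(s,t)$-plane. By Euler's identity, $(\Pi_s,\Pi_t)=\pi_\Lambda\cdot(t,-s)$ on $\Lambda$, where $\pi_\Lambda$ is a homogeneous function of degree $m-2$ on $\Lambda$. Since $s_x=t_y=1$, equation \eqref{eqn-g} gives $g_L=u\,\pi_\Lambda(s,t)$ on the corresponding line $L$.

We claim that some binary form $H$ of degree $2m-4$ restricts to $\pi_\Lambda^2$ on every $\Lambda$. If $m\ge3$, this follows by interpolation, because $2m-4\ge m-1$. If $m=2$ and $\Delta$ is the discriminant of $\Pi$, then $\Pi_s^2\equiv\Delta t^2$ and $\Pi_t^2\equiv\Delta s^2$ modulo $\Pi$, so we can take $H=\Delta$. Now $u^2H(s,t)$ is the required regular function.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-D}]
We first show that $\Hess(U^2)$ lies in the image of the additive map $\cH$. The degree of $U^2$ is $2(q+2+3k)\equiv1\pmod3$. Thus $U^2$ is a combination, with cubes as coefficients, of $x,y,z$ and of quartic monomials of the types $x^2y^2$ and $x^2yz$. Cubes behave as constants under differentiation, so the linear terms do not contribute to the Hessian. The quartic monomials are linear combinations of products $\alpha^2\beta^2$, where $\alpha,\beta$ are linear forms, because $2x^2yz=x^2(y+z)^2-x^2y^2-x^2z^2$. In characteristic three,
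$$
v^T\Hess(\alpha^2\beta^2)\,v=2\bigl(\alpha(X)\beta(v)-\beta(X)\alpha(v)\bigr)^2=2\bigl((\nabla\alpha\times\nabla\beta)\cdot(X\times v)\bigr)^2.
$$
As every element of $\Fq$ is a cube, the assertion follows.

Next, $\Omega\cdot v=-X^{[q]}\cdot(X\times v)$, so $\Omega\Omega^T=\cH(YY^T)$ with $Y=X^{[q/3]}$. Consequently,
$$
\Hess(U^2)-2G^3\Omega\Omega^T=2\cH(A),
$$
where $A$ is a symmetric matrix of forms over $\Fq$ of degree $2k+\frac{2q}3$.

On $L\in\cL$, we have $U=0$ and $\nabla U=G\nabla Q=g_L^3\Omega$. By \eqref{eqn-leibniz}, the matrix $\cH(A)$ vanishes on $L$. We claim that $A$ itself vanishes on $L$. A change of coordinates replaces $A$ by $MAM^T$ for an invertible constant matrix $M$, so we may assume that $L$ is $z=0$. On $L$, we have $X\times v=(yv_3,-xv_3,xv_2-yv_1)^T$. Hence the vanishing of $\cH(A)$ means that
$$
A_{11}^3y^2-2A_{12}^3xy+A_{22}^3x^2=0,\qquad A_{13}^3y-A_{23}^3x=0,\qquad A_{33}^3=0
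$$
on $L$. Remark~\ref{rem-cubes}(1), applied to the variables $x,y$, proves the claim. Therefore $A=QD$, where $D$ has degree $2k+\frac{2q}3-n=k-\frac q3-2$.
\end{proof}

\section{Identities for a constant or linear defect}\label{app-B}

\begin{proof}[Proof of Lemma~\ref{lem-const}]
(1) Let $K$ be an irreducible factor of $G$ of multiplicity $j$. We show that $j\le2$ and $K_z=0$.

Suppose that $j=1$. By \eqref{eqn-leibniz} and the $(3,3)$ entry of the first equation in \eqref{eqn-const}, the form $K$ divides $U_z$. Hence $K$ divides $K_z$, and so $K_z=0$.

Suppose that $j\ge2$. Then $K^{2j-2}$ divides both $\Hess(U^2)$ and $G^3$, so it divides $b^3$. Thus $b$ is linear, $K=b$ up to a scalar, and $j=2$. Let $v$ be a nonzero constant vector with $b(v)=0$. Both $v^T\Hess(U^2)v$ and $G^3$ are divisible by $b^4$. By \eqref{eqn-const}, the form $N\cdot v=\det(X,O,v)$ vanishes on the line $b=0$. Hence this line passes through $O$, that is, $K_z=0$.

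We conclude that $G_z=0$. Since $(RG)_z=0$ by \eqref{eqn-const}, we obtain $R_z=0$.

(2) We have $(U^2)_z=2G^3\cdot QQ_z/G$, so the third column of the first equation in \eqref{eqn-const} says that
$$
\nabla(QQ_z/G)=B\,\Omega.
$$
The poles of $QQ_z/G$ have order at most $2$. By Remark~\ref{rem-cubes}(2), there are none, and therefore $Q_z=GT$ for a form $T$. The third coordinate of the last display is $(QT)_z=B^2$, that is,
\begin{equation}\label{eqn-T}
GT^2+QT_z=B^2.
\end{equation}

Now evaluate the quadratic forms in the first equation of \eqref{eqn-const} at $X^{[q]}$ and reduce modulo $G$. Using \eqref{eqn-leibniz}, \eqref{eqn-R} and \eqref{eqn-T}, we get
$$
Q^4R^2=(\theta U)^2\equiv Q^3b^3B^2\equiv Q^4b^3T_z\pmod G.
$$
Hence $G$ divides $R^2-b^3T_z$, a form of degree $2k-6$. It follows that
\begin{equation}\label{eqn-square}
R^2=b^3T_z.
\end{equation}

Next, differentiate $\theta G+\eta G=QR$ with respect to $z$. Since $G_z=R_z=0$ and $Q_z=GT$, this gives $\eta_z=RT$. Differentiating once more and using \eqref{eqn-square}, we find $R^3=b^3\eta_{zz}$. On the other hand, the lines through $O$ do not contribute to $\eta_{zz}$, and $\ell^{q-1}$ is unchanged when $\ell$ is multiplied by an element of $\Fq^*$. Thus
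$$
\eta_{zz}=2\sum_L(z+\lambda_L)^{q-3}=\Bigl(-\sum_L(z+\lambda_L)^{q/3-1}\Bigr)^3.
$$
Taking cube roots and using $\binom{q/3-1}{i}\equiv(-1)^i\pmod3$ completes the proof of (2).

(3) Let $\ell$ define a line of $\cL$ through $O$. Then $\ell$ divides $Q$ and $B$, but not $G$. By \eqref{eqn-T}, it divides $T$. As $\ell_z=0$, it also divides $T_z$, and hence it divides $R$ by \eqref{eqn-square}.
\end{proof}

\end{document}
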